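\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\demo}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title{A short proof of the Kahane--Peyri\`ere theorem for random cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note proves the three parts of the Kahane--Peyri\`ere theorem
(nondegeneracy, moments, dimension), with no added integrability, by
separating one child of a vertex from its siblings. The nondegeneracy
criterion, critical case included, comes from one identity, used once
with Jensen's inequality and once with Fatou's lemma. The proof needs no
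Lebesgue decomposition, recurrence theorem, percolation or ergodic
theorem. A separate argument gives the expected mass and the lower local
dimension of the dependent weighted cascades of Waymire and Williams.
\end{abstract}

\maketitle

\section{A short history of the problem}

Multiplicative cascades originate in Mandelbrot's work on turbulence
\cite{M} and are the basic example of Kahane's positive $T$-martingales
\cite{K2}. Fix an integer $b\ge2$. Give $T=\{0,\dots,b-1\}^{\mathbf N}$
the distance $b^{-\inf\{n:s_n\ne t_n\}}$ and the Haar measure $\lambda$.
Finite words $\gamma$ label the vertices of the $b$-ary tree. We write
$|\gamma|$ for the length of $\gamma$, $\gamma*j$ for its children, and
$t|n$ for the first $n$ letters of $t$. The cylinders
$\Delta_\gamma=\{t:t|n=\gamma\}$, $n=|\gamma|$, are the balls of $T$.

\subsection*{Independent cascades}
Let the generators $W_\gamma$, $|\gamma|\ge1$, be independent copies of a
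random variable $W\ge0$ with $EW=1$. Put
$\F_n=\sigma\{W_\gamma:|\gamma|\le n\}$ and
\[
X_\gamma=b^{-n}W_{\gamma|1}\cdots W_{\gamma|n},\qquad n=|\gamma|.
\]
Let $\lambda_n$ spread the mass $X_\gamma$ uniformly over each
$\Delta_\gamma$ with $|\gamma|=n$. The masses $\lambda_n(\Delta)$ of a
fixed cylinder form a nonnegative martingale, so $\lambda_n$ a.s.\
converges weakly to a measure $\lambda_\infty$. Write $Z_n=\lambda_n(T)$
for $0\le n\le\infty$. By construction,
\begin{equation}\label{self}
\lambda_\infty(\Delta_\gamma)=X_\gamma Z^\gamma,
\end{equation}
where $Z^\gamma$ is a copy of $Z_\infty$ independent of $\F_{|\gamma|}$.

Kahane and Peyri\`ere \cite{KP} determined (i) when $Z_\infty$ is not
a.s.\ zero, (ii) which of its moments are finite, and (iii) the dimension
of $\lambda_\infty$. Their proofs, expounded in \cite{H}, use two special
inequalities for fractional powers in (i) and an induction on the order
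of the moment in (ii). In (iii) they assumed
$EZ_\infty\log Z_\infty<\infty$, which Kahane \cite{K1} removed by
percolation.

Waymire and Williams \cite{WW1,WW2} gave a probabilistic proof of this
theorem that also applies to dependent generators. The shortest proofs
of (i) that we know follow the same route
\cite{L2,BK,BJ}. One constructs a size-biased law with a distinguished
path, takes its Lebesgue decomposition with respect to $P$, and bounds
$Z_n$ conditionally on the path. The law of large numbers then settles
the noncritical cases. The critical case needs the recurrence of centered
random walks, and one more argument when $W$ takes only the values $0$
and $b$. For (iii), the alternative to percolation is the ergodic theorem
for the shift on trees with a path \cite{LPP,LR}.

The proof of (i) below uses none of these steps. It is a computation at
the first generation, under $P$ alone, and it does not distinguish the
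critical case from the other degenerate cases. The same identity gives
(ii) for all orders at once. Part (iii) needs only the strong law and two
first-moment Borel--Cantelli estimates.

\section{Main results}

The approach rests on one observation. The mass below a vertex is
conditionally independent of the mass below its siblings, so weighting by
the former does not change the law of the latter. We therefore put every
error term on the siblings, where no extra integrability is required.

\begin{theorem}[Kahane--Peyri\`ere]\label{KP}
For an independent cascade let $D=1-EW\log_bW\in[-\infty,1]$.
\begin{enumerate}
\item[(i)] If $D>0$, then $EZ_\infty=1$. If $D\le0$, then $Z_\infty=0$ a.s.
\item[(ii)] For $h>1$, one has $0<EZ_\infty^h<\infty$ if and only if
$EW^h<b^{h-1}$.
\item[(iii)] If $D>0$, then a.s.
\begin{equation}\label{dim}
\lim_{n\to\infty}-\frac1n\log_b\lambda_\infty(\Delta_{t|n})=D
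\quad\text{for $\lambda_\infty$-a.e.\ $t$.}
\end{equation}
Almost surely on $\{Z_\infty>0\}$, the measure $\lambda_\infty$ is carried
by a Borel set of Hausdorff dimension $D$ and vanishes on all Borel sets
of smaller dimension.
\end{enumerate}
\end{theorem}

Since one purpose of \cite{WW1} was to allow dependence, we also treat
the general model of that paper. The proof of Theorem~\ref{KP} does not
use this extension.

\begin{definition}[after \cite{WW1}]\label{def}
In a \emph{dependent weighted cascade} the root also carries a generator
$W_\emptyset\ge0$. Given $\F_n$, the generators $W_{\gamma*j}\ge0$ with
$|\gamma|=n$ are independent, with mean-one laws
$q_{n+1}(dx\,|\,W_{\gamma|0},\dots,W_{\gamma|n})$. One sets
\[
X_\gamma=b^{-n}F_\gamma W_{\gamma|0}\cdots W_{\gamma|n},
\]
where the weights $F_\gamma\ge0$ are measurable for
$\G_\gamma=\sigma\{W_{\gamma|k}:k\le n\}$ and are such that
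$E[X_{\gamma*j}|\F_n]=X_\gamma/b$. We normalize so that
$EX_\emptyset=1$, and define $\lambda_n$ and $Z_n$ as before.
\end{definition}

The \emph{size-biased path} is the law $P^*$ of a point $t$ and of the
generators along it that is determined by
\begin{equation}\label{star}
E^*U_{t|n}=\sum_{|\gamma|=n}E[X_\gamma U_\gamma]
\qquad(U_\gamma\ge0\text{ and $\G_\gamma$-measurable}).
\end{equation}
These prescriptions are consistent by the martingale property.

\begin{theorem}[Dependent cascades]\label{dep}
For every dependent weighted cascade,
\begin{equation}\label{exact}
EZ_\infty=P^*\Big(\sum_{n}X_{t|n}<\infty\Big).
\end{equation}
Almost surely $\lambda_\infty$ has no atoms and, for
$\lambda_\infty$-a.e.\ $t$,
\begin{equation}\label{depdim}
\liminf_{n\to\infty}-\frac1n\log_b\lambda_\infty(\Delta_{t|n})
=\liminf_{n\to\infty}-\frac1n\log_bX_{t|n}.
\end{equation}
Any property of the path that holds $P^*$-a.s.\ holds a.s.\ for
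$\lambda_\infty$-a.e.\ $t$.
\end{theorem}

\begin{remark}
Several ingredients in the proof of Theorem~\ref{KP} are borrowed.
Identity \eqref{basic} is the size-biased form of the fixed-point
equation, familiar from the study of its tails and moments
\cite{DL,G,Li}. The sufficiency argument is Kahane's argument from
\cite{KP}, differentiated at the exponent $1$ before any estimate is
made. This reduces his main inequality to $\log(1+x)\le\sqrt x$. The
truncation in the necessity argument is akin to the lemma, used in
\cite{LPP}, that a coboundary with an integrable lower bound has mean
zero. The necessity in (ii) and the measure $\Q$ come from \cite{KP}, and
the covering argument is Billingsley's. Splitting the mass along a path
is the idea of \cite[Theorem 2.3]{WW1}.
\end{remark}

\begin{remark}
The size-bias method places $EZ_\infty$ between
$P^*(\sum_nX_{t|n}<\infty)$ and $P^*(\sup_nX_{t|n}<\infty)$; see
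\cite[Theorem 2.1]{BJ} for unit weights. In the remark following that
theorem, Barral and Jin ask when the supremum can be replaced by the sum.
By \eqref{exact} it can for all the cascades of Definition~\ref{def}. We
know of no earlier statement of this equality, although Iyer \cite{I}
proves an analogous criterion for branching processes in varying
environments. Our lower bound conditions on the path as in
\cite{L2,BK,BJ} and uses Jensen's inequality as in \cite{I}. Our upper
bound resembles the recursion for survival probabilities in tree
percolation; compare \cite{L1}. The statements of \cite{WW1} on
percolated cascades and on particular weight systems (Theorems 2.4--2.6
there) are neither used nor reproved here.
\end{remark}

\begin{remark}
The Lebesgue decomposition \cite[Theorem 2.1]{WW1} is not needed either,
but it can be recovered quickly. Let $\widehat P$ have density $Z_n$ on
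each $\F_n$. Then $1/Z_n$ is a nonnegative $\widehat P$-supermartingale,
so $Z_n$ has a limit $Z_\infty\le\infty$ under $\widehat P$ too. For
$A\in\F_m$ and $n\ge m$,
\[
\widehat E[e^{-\varepsilon Z_n};A]=E[Z_ne^{-\varepsilon Z_n};A].
\]
Both integrands are bounded. Letting $n\to\infty$ and then
$\varepsilon\downarrow0$ gives
$\widehat P(A\cap\{Z_\infty<\infty\})=E[Z_\infty;A]$. This extends to all
$A\in\sigma(\bigcup\F_m)$, which is the decomposition.
\end{remark}

We now prove Theorem~\ref{KP}. An expression $yf(\cdot)$ is read as $0$
when $y=0$.

\demo{One child and its siblings}
Fix $0\le n\le\infty$, with $\infty+1=\infty$. Separating the first child
of the root from the others gives
\[
Z_{n+1}=Y+R,\qquad Y=WZ'/b,
\]
where $W,Z',R$ are independent and $Z'$ is a copy of $Z_n$. The $b$
children make i.i.d.\ contributions to $Z_{n+1}$, and $EW=1$. Hence
\begin{equation}\label{basic}
E[Z_{n+1}f(Z_{n+1})]=bE[Yf(Y+R)],\qquad
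E[Z_nf(Z_n)]=bE[Yf(Z')]
\end{equation}
for $f\ge0$, and so for any $f$ that makes the left sides integrable. On
$\{Y>0\}$ we have $(Y+R)/Z'=(1+R/Y)\,W/b$. Therefore, if $EZ_n>0$,
\begin{equation}\label{ent}
bE\Big[Y\log\frac{Y+R}{Z'}\Big]
=bE\Big[Y\log\Big(1+\frac RY\Big)\Big]-(D\log b)\,EZ_n.
\end{equation}
Both sides lie in $(-\infty,\infty]$, because $w\log(w/b)$ is bounded
below. We shall see that the left side is $\ge0$ for finite $n$ when
$D>0$, and is $\le0$ for $n=\infty$.

\demo{Sufficiency of $D>0$}
Let $D>0$ and $n<\infty$. By convexity,
$EZ_n\log Z_n\le nEW\log W<\infty$, and $EZ_n\log Z_n$ is nondecreasing
because $Z_n$ is a martingale. By \eqref{basic} with $f=\log$, the left
side of \eqref{ent} is the increment of this sequence, so it is
nonnegative. Since $\log(1+x)\le\sqrt x$, and $Y,R\le Z_{n+1}$ are
independent,
\[
D\log b\le bE\sqrt{YR}\le b\big(E\sqrt{Z_{n+1}}\big)^2 .
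\]
The variables $\sqrt{Z_n}$ are bounded in $L^2$, so this bound passes to
the limit and $EZ_\infty>0$. By \eqref{self},
$Z_n=E[Z_\infty|\F_n]/EZ_\infty$. Thus $Z_n$ is uniformly integrable and
$EZ_\infty=1$.

\demo{Necessity of $D>0$}
Let $EZ_\infty>0$ and $n=\infty$. For $f(z)=\log\min(z,K)$ the two left
sides in \eqref{basic} are finite and equal, so
\[
E\big[Y\big(f(Y+R)-f(Z')\big)\big]=0 .
\]
The integrand is at least $-Y\log^+(Z'/Y)\ge-Z'$. As $K\to\infty$,
Fatou's lemma shows that the left side of \eqref{ent} is at most $0$.
Hence
\[
(D\log b)\,EZ_\infty\ge bE[Y\log(1+R/Y)]>0 .
\]
The last inequality holds because $Y$ and $R$ are independent with
positive means, so that $P(YR>0)>0$. This proves (i).

\demo{Moments}
Put $a_n=EZ_n^h$, $p=h-1$ and $\theta=b^{-p}EW^h$. By \eqref{basic} and
independence,
\[
a_{n+1}=bE[Y(Y+R)^p],\qquad bEY^h=\theta a_n .
\]
If $0<a_\infty<\infty$, then $P(YR>0)>0$ for $n=\infty$. Hence
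$a_\infty>\theta a_\infty$, and $\theta<1$.

Conversely, let $\theta<1$. For finite $n$ the $a_n$ are finite and
nondecreasing, and $bEY=1$. Choose $\varepsilon>0$ with
$\theta'=(1+\varepsilon)^p\theta<1$, and put $C=(1+1/\varepsilon)^p$.
Considering whether or not $R\le\varepsilon Y$, we get
$(Y+R)^p\le(1+\varepsilon)^pY^p+CR^p$. Since $R\le Z_{n+1}$,
\[
a_{n+1}\le\theta'a_n+CER^p\le\theta'a_{n+1}+Ca_{n+1}^{p/h}.
\]
So $a_{n+1}^{1/h}\le C/(1-\theta')$. The martingale is bounded in $L^h$,
whence $EZ_\infty=1$ and $a_\infty<\infty$. This proves (ii).

\demo{Dimension}
Let $\Q(d\omega,dt)=P(d\omega)\lambda_\infty(dt)$ be Peyri\`ere's
measure, and put $M_n=\lambda_\infty(\Delta_{t|n})$. For $n\ge1$,
\begin{align*}
\Q(M_n<n^{-2}X_{t|n})&\le n^{-2}\sum_{|\gamma|=n}EX_\gamma=n^{-2},\\
\Q(M_n-M_{n+1}>n^2X_{t|n})
&=\sum_{|\gamma|=n}\sum_j
E\big[\lambda_\infty(\Delta_{\gamma*j});\,
\lambda_\infty(\Delta_\gamma\setminus\Delta_{\gamma*j})>n^2X_\gamma\big]\\
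&\le n^{-2}EZ_\infty .
\end{align*}
The second bound is Markov's inequality for the siblings: given $\F_n$,
the two masses are independent and the second has mean at most
$X_\gamma$. By Borel--Cantelli and telescoping, $\Q$-a.e.\ and for all
large $n$,
\begin{equation}\label{sand}
n^{-2}X_{t|n}\le M_n\le\lambda_\infty(\{t\})+\sum_{k\ge n}k^2X_{t|k}.
\end{equation}

Now let $D>0$, so that $\Q$ is a probability. By \eqref{self}, for
$g\ge0$ and any fixed $\gamma$ of length $n$,
\[
E_\Q\,g(W_{t|1},\dots,W_{t|n},Z^{t|n})
=E[W_{\gamma|1}\cdots W_{\gamma|n}Z^\gamma\,
g(W_{\gamma|1},\dots,W_{\gamma|n},Z^\gamma)].
\]
So under $\Q$ the $W_{t|k}$ are i.i.d.\ with law $xP(W\in dx)$, and the
law of $Z^{t|n}$ does not depend on $n$. The strong law gives
$X_{t|n}=b^{-nD+o(n)}$ a.s. Then $M_n=X_{t|n}Z^{t|n}\to0$ in
$\Q$-probability, so $\lambda_\infty(\{t\})=0$ $\Q$-a.s. Both ends of
\eqref{sand} are therefore $b^{-nD+o(n)}$, which proves \eqref{dim}.

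Fix a realization for which \eqref{dim} holds and $Z_\infty>0$. Let $A$
be the set of $t$ where the limit is $D$. For $0<\eta<D$, it is the
increasing union of the sets
\[
A_N=\{t\in A:\ b^{-n(D+\eta)}\le M_n\le b^{-n(D-\eta)}
\text{ for all }n\ge N\}.
\]
At most $Z_\infty b^{n(D+\eta)}$ cylinders of generation $n\ge N$ meet
$A_N$, so $\dim A\le D+\eta$. If $\lambda_\infty(B)>0$, choose $N$ with
$\lambda_\infty(B\cap A_N)>0$. Every cover of $B\cap A_N$ by cylinders
$\Delta_\gamma$ with $|\gamma|\ge N$ satisfies
$\sum b^{-|\gamma|(D-\eta)}\ge\lambda_\infty(B\cap A_N)$, so
$\dim B\ge D-\eta$. Letting $\eta\downarrow0$ completes the proof of
Theorem~\ref{KP}.\qed

\demo{Dependent generators}
We turn to Theorem~\ref{dep}. Given $\F_n$, the subtrees starting at the
vertices $\gamma*j$ with $|\gamma|=n$ are independent, and the
conditional law of each depends only on $\G_\gamma$. By Fatou's lemma,
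$E[\lambda_\infty(\Delta_\gamma)|\F_n]\le X_\gamma$. So \eqref{sand}
holds with the same proof, where $\Q$ now has total mass $EZ_\infty$.
Comparison with \eqref{star} also shows that the distribution of the path
under $\Q$ is at most $P^*$. This is the last assertion of the theorem.

Put $S_m=\sum_{k\ge m}X_{t|k}$. For $k<n=|\gamma|$, the mass
$\lambda_n(\Delta_{\gamma|k}\setminus\Delta_{\gamma|k+1})$ has
conditional mean $(1-1/b)X_{\gamma|k}$ given $\G_\gamma$, by the
independence just noted. Hence
$E[\lambda_n(\Delta_{\gamma|m})|\G_\gamma]\le\sum_{k=m}^nX_{\gamma|k}$
for $m\le n$. Jensen's inequality and \eqref{star} give
\[
\sum_{|\alpha|=m}E\big[\lambda_n(\Delta_\alpha)e^{-\lambda_n(\Delta_\alpha)}\big]
=\sum_{|\gamma|=n}E\big[X_\gamma e^{-\lambda_n(\Delta_{\gamma|m})}\big]
\ge E^*e^{-S_m}.
\]
As $n\to\infty$, the left side tends to $\int e^{-M_m}d\Q$ by bounded
convergence. Letting $m\to\infty$, we obtain
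\begin{equation}\label{lower}
EZ_\infty\ge\int e^{-\lambda_\infty(\{t\})}\,d\Q\ge P^*(S_0<\infty).
\end{equation}

For the reverse inequality fix $\varepsilon>0$. For $|\gamma|=n$ put
\[
u_\gamma=E\big[1-e^{-\varepsilon\lambda_\infty(\Delta_\gamma)}\,\big|\,\F_n\big]
\le\varepsilon X_\gamma,\qquad
v_{\gamma,j}=E[u_{\gamma*j}|\F_n].
\]
Both are $\G_\gamma$-measurable, and the independence of siblings gives
\begin{equation}\label{rec}
u_\gamma=1-\prod_j(1-v_{\gamma,j})
\le\sum_jv_{\gamma,j}-v_{\gamma,0}v_{\gamma,1}.
\end{equation}
Let $\HH_n$ be generated by $t|n$ and $W_{t|0},\dots,W_{t|n}$. Under
$P^*$ we have $X_{t|n}>0$ a.s., so we may set
$r_n=u_{t|n}/(\varepsilon X_{t|n})\in[0,1]$. By \eqref{star},
\[
P^*(t_{n+1}=j\,|\,\HH_n)=\frac1b,\qquad
s_{n,j}:=E^*[r_{n+1}\mathbf 1(t_{n+1}=j)\,|\,\HH_n]
=\frac{v_{t|n,j}}{\varepsilon X_{t|n}} .
\]
Thus \eqref{rec} reads
\[
r_n+\varepsilon X_{t|n}s_{n,0}s_{n,1}\le E^*[r_{n+1}|\HH_n].
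\]
So $r_n$ is a bounded submartingale, with a limit $r$. Summing
expectations shows that $\sum_nX_{t|n}s_{n,0}s_{n,1}<\infty$ a.s.

We use the conditional form of bounded convergence \cite[\S4.6]{D}: if
$|\xi_n|\le1$ and $\xi_n\to0$ a.s., then $E^*[\xi_n|\HH_n]\to0$ a.s. With
$\xi_n=(r_{n+1}-r_n)\mathbf 1(t_{n+1}=j)$ it gives $s_{n,j}\to r/b$.
Hence $S_0<\infty$ a.s.\ on $\{r>0\}$, and
\[
\varepsilon^{-1}E[1-e^{-\varepsilon Z_\infty}]
=E^*r_0\le E^*r\le P^*(S_0<\infty).
\]
As $\varepsilon\downarrow0$, the left side tends to $EZ_\infty$. Equality
therefore holds throughout \eqref{lower}. This proves \eqref{exact} and
the absence of atoms.

Finally, let $d$ be the right side of \eqref{depdim}. Since
$n^{-2}X_{t|n}\le M_n\le Z_\infty$ for large $n$, the left side lies in
$[0,d]$. If $0<d'<d$, the upper bound in \eqref{sand} gives
$M_n=O(n^2b^{-nd'})$. This proves \eqref{depdim}.\qed

\begin{thebibliography}{WW2}

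\bibitem[BJ]{BJ} J. Barral and X. Jin, \emph{On the action of
multiplicative cascades on measures}, arXiv:2006.12082.

\bibitem[BK]{BK} J. D. Biggins and A. E. Kyprianou, \emph{Measure change
in multitype branching}, Adv. in Appl. Probab. \textbf{36} (2004),
544--581.

\bibitem[D]{D} R. Durrett, \emph{Probability: theory and examples}, 5th
ed., Cambridge Univ. Press, 2019.

\bibitem[DL]{DL} R. Durrett and T. M. Liggett, \emph{Fixed points of the
smoothing transformation}, Z. Wahrsch. Verw. Gebiete \textbf{64} (1983),
275--301.

\bibitem[G]{G} Y. Guivarc'h, \emph{Sur une extension de la notion de loi
semi-stable}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{26}
(1990), 261--285.

\bibitem[H]{H} Y. Heurteaux, \emph{An introduction to Mandelbrot
cascades}, arXiv:1408.6944.

\bibitem[I]{I} T. Iyer, \emph{Growth scales and uniform integrability of
branching processes in varying environments}, arXiv:2607.05332.

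\bibitem[K1]{K1} J.-P. Kahane, \emph{Multiplications al\'eatoires et
dimensions de Hausdorff}, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{23} (1987), 289--296.

\bibitem[K2]{K2} J.-P. Kahane, \emph{Positive martingales and random
measures}, Chinese Ann. Math. Ser. B \textbf{8} (1987), 1--12.

\bibitem[KP]{KP} J.-P. Kahane and J. Peyri\`ere, \emph{Sur certaines
martingales de Benoit Mandelbrot}, Adv. Math. \textbf{22} (1976),
131--145.

\bibitem[Li]{Li} Q. Liu, \emph{On generalized multiplicative cascades},
Stochastic Process. Appl. \textbf{86} (2000), 263--286.

\bibitem[LR]{LR} Q. Liu and A. Rouault, \emph{On two measures defined on
the boundary of a branching tree}, Classical and Modern Branching
Processes, IMA Vol. Math. Appl. \textbf{84}, Springer, 1997, 187--201.

\bibitem[L1]{L1} R. Lyons, \emph{Random walks, capacity and percolation
on trees}, Ann. Probab. \textbf{20} (1992), 2043--2088.

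\bibitem[L2]{L2} R. Lyons, \emph{A simple path to Biggins' martingale
convergence for branching random walk}, Classical and Modern Branching
Processes, IMA Vol. Math. Appl. \textbf{84}, Springer, 1997, 217--221.

\bibitem[LPP]{LPP} R. Lyons, R. Pemantle and Y. Peres, \emph{Ergodic
theory on Galton--Watson trees: speed of random walk and dimension of
harmonic measure}, Ergodic Theory Dynam. Systems \textbf{15} (1995),
593--619.

\bibitem[M]{M} B. B. Mandelbrot, \emph{Intermittent turbulence in
self-similar cascades: divergence of high moments and dimension of the
carrier}, J. Fluid Mech. \textbf{62} (1974), 331--358.

\bibitem[WW1]{WW1} E. C. Waymire and S. C. Williams, \emph{A general
decomposition theory for random cascades}, Bull. Amer. Math. Soc. (N.S.)
\textbf{31} (1994), 216--222.

\bibitem[WW2]{WW2} E. C. Waymire and S. C. Williams, \emph{A cascade
decomposition theory with applications to Markov and exchangeable
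cascades}, Trans. Amer. Math. Soc. \textbf{348} (1996), 585--632.

\end{thebibliography}

\end{document}
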